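\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\M}{\mathfrak M}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\des}{\operatorname{des}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Contingency meta-matrices with negative minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The contingency meta-matrix of a finite Coxeter group counts its parabolic double cosets according to the ranks of the two subgroups. Kapranov and Schechtman conjectured that it is always totally positive. This was proved by Etingof in type $A$, and by Wang, Xie and Zhang in all other irreducible types except $D$. We show that the conjecture is false in the remaining type: for every sufficiently large $n$, the meta-matrix of $D_n$ has a negative minor of order $(2+o(1))\log n/\log\log n$. We also show that total positivity is not preserved by direct products. It fails for some products of symmetric groups, and an explicit reducible group has a negative minor of order $4$.
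\end{abstract}

\maketitle

\section{Introduction}

A finite Coxeter system $(W,S)$ of rank $n$ has a \emph{contingency meta-matrix}
\[
\M(W)=\|\M_{il}\|_{i,l=0,\dots,n},\qquad
\M_{il}=\sum_{\substack{I,J\subset S\\ |I|=i,\ |J|=l}}|W_I\backslash W/W_J|.
\]
Its entries are the face numbers of Petersen's two-sided Coxeter complex \cite{petersen}. They also count the cells of the decomposition of $W\backslash\mathbb C^n$ used in the study of perverse sheaves \cite{KS,KS2}. For $W=S_{n+1}$, the entry $\M_{il}$ is the number of contingency matrices of weight $n+1$ and size $(n+1-i)\times(n+1-l)$.

In the appendix to the paper of Kapranov and Schechtman \cite{KS}, Etingof proved that the meta-matrix of a symmetric group is \emph{totally positive}, i.e., has only positive minors. The introduction of \cite{KS} suggests that the results of that paper extend to all finite reflection groups. Total positivity of $\M(W)$ for every finite Coxeter group is stated as a conjecture of Kapranov and Schechtman by Wang, Xie and Zhang \cite{WXZ}. They proved it in type $B$ and, by direct computation, for the dihedral and exceptional groups. They also report that Ukraintsev had verified it in rank at most $3$. This leaves the series $D_n$ and the reducible groups.

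In this note we disprove the conjecture in both cases. The main result (Theorem~\ref{thm:D}) is that
\[
\M(D_n)\text{ has a negative minor for every sufficiently large }n.
\]
So $D_n$ is the only irreducible series to which Etingof's theorem does not extend, and it extends to only finitely many members of that series. The minor we find has order $(2+o(1))\log n/\log\log n$.

The reason is as follows. Up to a factor, $\M(W)$ is the Gram matrix built from the face numbers of the reflection arrangement restricted to the subspaces fixed by the elements of $W$. In types $A$ and $B$ these numbers depend only on the dimension of the subspace. In type $D$ they fluctuate, and this perturbs the Gram matrix by a term of relative size $n^{-2}$. In a suitable coordinate $\sigma$ the perturbation is governed by the function $\sigma/(2\sinh\sigma-\sigma)$, which has a pair of purely imaginary poles. Because of these poles, its effect on the $m$th step of Gaussian elimination is amplified by roughly $m!$. When it first becomes dominant, it creates a negative minor.

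For reducible groups there is a second, more elementary, obstruction (Theorem~\ref{thm:products}). It produces a negative $4\times4$ minor for an explicit group. It also shows that total positivity can fail for a product of symmetric groups, although it holds for each factor.

We do not determine the smallest $n$ for which $\M(D_n)$ has a negative minor, and we do not prove that the orders of our minors are the smallest possible.

\section{Meta-matrices and face polynomials}

\head{The meta-matrix as a Gram matrix.}
Let $W$ act in its reflection representation $V=\R^n$. By a \emph{face} we mean a relatively open cone of the reflection arrangement. For $w\in W$ let $V^w$ be the fixed subspace, and put
\[
d(w)=\dim V^w,\qquad j(w)=n-d(w),\qquad f_w(x)=\sum_{\text{faces }C\subset V^w}x^{\dim C}.
\]
We call $j(w)$ the \emph{level} of $w$. The polynomial $f_w$ has degree $d(w)$. It enumerates the faces of the arrangement induced on $V^w$.

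\begin{Proposition}\label{prop:gram}
We have
\[
\sum_{i,l}\M_{il}\,x^{n-i}\,\tilde x^{\,n-l}=\frac1{|W|}\sum_{w\in W}f_w(x)f_w(\tilde x).
\]
\end{Proposition}

\begin{proof}
The faces of codimension $i$ form the $W$-set $\bigsqcup_{|I|=i}W/W_I$, and an element which preserves a face fixes it pointwise \cite[Sections 1.12, 1.15]{humphreys}. So $\M_{il}$ is the number of orbits on pairs of faces of codimensions $i$ and $l$. Now apply Burnside's lemma.
\end{proof}

\begin{Remark}
The degrees of the $f_w$ take all values $0,\dots,n$. Hence $\M(W)$ is positive definite, and its principal minors are positive for every $W$. In types $A$ and $B$ the polynomial $f_w$ depends only on $d(w)$. Collecting equal terms then gives the Gauss decomposition on which the proofs in \cite[Appendix]{KS} and \cite{WXZ} are based. The interpretation of its factors as face numbers is attributed in \cite{WXZ} to T.~Gui.
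\end{Remark}

\head{Face polynomials in type $D$.}
From here to the end of Section~\ref{sec:D}, let $W=D_n$. A cycle of a signed permutation is \emph{positive} or \emph{negative} according to the product of its signs. The group $D_n$ consists of the signed permutations with an even number of negative cycles, and $d(w)$ is the number of positive cycles. Put
\[
r(w)=\begin{cases}\text{the number of cycles of length }1,&\text{if all cycles of $w$ are positive},\\
0,&\text{otherwise}.\end{cases}
\]
For $d(w)>0$ put $\varepsilon(w)=1-r(w)/d(w)\in[0,1]$. We use the change of variable
\[
x(\sigma)=\frac1{e^{2\sigma}-1}.
\]

\begin{Proposition}\label{prop:faces}
If $d=d(w)\ge2$ and $r=r(w)$, then
\[
f_w(x(\sigma))=\sinh\sigma\cdot(-\partial_\sigma)^d\frac1{\sinh\sigma}-\frac r2\,(-\partial_\sigma)^{d-1}\coth\sigma .
\]
\end{Proposition}

The linear dependence on $r$ is known, see \cite{degen}. The case $r=d$ is the classical relation between the Eulerian polynomials of types $A$, $B$ and $D$ \cite{stembridge}. We include the short proof.

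\begin{proof}
The space $V^w$ has coordinates $z_1,\dots,z_d$, one for each positive cycle. The induced arrangement contains all the hyperplanes $z_a=\pm z_b$. It contains $z_a=0$ exactly when the $a$th cycle has length at least $2$ or $w$ has a negative cycle. So it is the arrangement of type $B_d$ with $r$ coordinate hyperplanes deleted.

The signs of all the $z_a\pm z_b$ determine the order of the absolute values of the coordinates. They also determine the sign of each $z_a$, unless $|z_a|$ is strictly smaller than all the other absolute values. Thus deleting $z_a=0$ merges triples of faces, of dimensions $p+1,p,p+1$, into single faces of dimension $p+1$. The triples correspond to the $p$-dimensional faces of type $B_{d-1}$ on which no coordinate vanishes, and the triples for different $a$ are disjoint. Let $\alpha_p$ be the number of such faces, and let $\beta_p$ be the number of all $p$-dimensional faces of type $B_d$. Then
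\[
f_w(x)=\sum_p\beta_px^p-r(1+x)\sum_p\alpha_px^p .
\]
A $p$-dimensional face of type $B$ contains $\binom kp$ integer points with coordinates in $[-k,k]$. Therefore $\sum_p\beta_p\binom kp=(2k+1)^d$ and $\sum_p\alpha_p\binom kp=(2k)^{d-1}$. For $s=e^{-2\sigma}$ and $\sigma>0$ we have $1+x=1/(1-s)$ and $\sum_k\binom kps^k=x^p/(1-s)$. Hence
\[
f_w(x)=(1-s)\sum_{k\ge0}(2k+1)^ds^k-r\sum_{k\ge0}(2k)^{d-1}s^k ,
\]
which is the asserted formula.
\end{proof}

\head{The function $\kappa$.}
Put
\[
\kappa(\sigma)=\frac{\sigma}{2\sinh\sigma-\sigma}=\sum_{a\ge0}\kappa_a\sigma^a,\qquad
t_l(\sigma)=\sigma^{-l}\Bigl(\kappa(\sigma)-\sum_{a<l}\kappa_a\sigma^a\Bigr).
\]
The function $\kappa$ is even, it is analytic and positive on $\R$, and $\kappa_0=1$.

\begin{Lemma}\label{lem:kappa}
There are real numbers $y\in(1,\sqrt5)$ and $A\ne0$ such that
\begin{equation}\label{eq:tail}
t_l(\sigma)=A(-1)^{l/2}y^{-l}q(\sigma)+O(5^{-l/2}),\qquad q(\sigma):=\frac{y^2}{y^2+\sigma^2},
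\end{equation}
uniformly for even $l\ge0$ and $0\le\sigma\le30$. In particular, $\kappa_l=O(y^{-l})$.
\end{Lemma}

\begin{proof}
With $\zeta=\sigma^2$ we have
\[
\frac1{\kappa}=1+\frac\zeta3+2\sum_{k\ge2}\frac{\zeta^k}{(2k+1)!}.
\]
For $|\zeta|\le5$ the last term is less than $1/2$ in absolute value, while $|1+\zeta/3|\ge2/3$ both on the circle $|\zeta|=5$ and in the disc $|\zeta|\le1$. By Rouch\'e's theorem, $1/\kappa$ has exactly one zero in $|\zeta|\le5$, counted with multiplicity, and this zero satisfies $1<|\zeta|<5$. It is real by uniqueness, and negative because the coefficients are positive. Call it $-y^2$.

Thus $\kappa=Aq+h$, where $A\ne0$ is real and $h$ is holomorphic near the union of the disc $|\sigma|\le\sqrt5$ and the segment $[0,30]$. The term $Aq$ gives the main term of \eqref{eq:tail}. The contribution of $h$ is
\[
\frac1{2\pi\ii}\oint\frac{h(z)\,dz}{z^l(z-\sigma)},
\]
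taken over a fixed contour which closely surrounds that union. On this contour $|z|>\sqrt5$, which gives the error term.
\end{proof}

\head{Statistics of a level.}
Let $H$ be the space of real functions on $W$ with the scalar product
\[
\langle u,u'\rangle=\sum_{w\in W}\Bigl(\frac{d(w)!}{n!}\Bigr)^2u(w)u'(w).
\]
Let $e_j\in H$ be the indicator function of level $j$, and let $\omega_j=\|e_j\|^2$. For $j<n$, denote by $\mu_j$, $\nu_j$ and $v_j=\nu_j-\mu_j^2$ the mean, the second moment and the variance of $\varepsilon(w)$, for $w$ uniformly distributed on level $j$.

From now on $n\to\infty$. The implied constants in $O$ and $\asymp$ are absolute, and $c$ denotes a positive absolute constant.

\begin{Lemma}\label{lem:levels}
Uniformly for $0\le j\le\log n$ we have
\[
\omega_j=\frac{1+o(1)}{j!},\qquad \nu_j=O\Bigl(\frac{j^2}{n^2}\Bigr).
\]
Moreover, $v_2\ge c\,n^{-2}$ and $v_3\ge c\,n^{-2}$.
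\end{Lemma}

\begin{proof}
A permutation of $n$ letters with $n-j$ cycles has $2^j$ signings in which all cycles are positive. The number of such permutations is the $j$th elementary symmetric function of $1,\dots,n-1$, so it is at most $\binom n2^j/j!$. Thus level $j$ contains at most $n^{2j}/j!$ elements without negative cycles. Among them, the products of $j$ disjoint positive $2$-cycles already number
\[
\frac{n!}{(n-2j)!\,j!}=(1+o(1))\frac{n^{2j}}{j!}.
\]
If $w$ has negative cycles, they occupy $k\ge2$ letters, and the remaining part of $w$ has level $j-k$. So the number of such elements of level $j$ is at most
\[
\sum_{k=2}^j\binom nk2^kk!\,\frac{n^{2(j-k)}}{(j-k)!}
\le\frac{n^{2j}}{j!}\sum_{k\ge2}\Bigl(\frac{2j}n\Bigr)^k
=\frac{n^{2j}}{j!}\,O\Bigl(\frac{j^2}{n^2}\Bigr).
\]
Since $(n-j)!/n!=(1+o(1))n^{-j}$, the estimate for $\omega_j$ follows.

If $w$ has a negative cycle, then $\varepsilon(w)=1$. Otherwise $\varepsilon(w)$ is the proportion of cycles of length at least $2$, which is at most $j/(n-j)$. This gives the estimate for $\nu_j$. In particular, $\mu_j=o(1)$.

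Finally, consider the elements with two negative $1$-cycles, $j-2$ positive $2$-cycles, and all other letters fixed. For $j=2,3$ they form a proportion $\asymp n^{-2}$ of level $j$, and they have $\varepsilon-\mu_j=1-o(1)$. This bounds $v_2$ and $v_3$ from below.
\end{proof}

\section{Negative minors in type $D$}\label{sec:D}

\begin{Theorem}\label{thm:D}
For every sufficiently large $n$ there are integers
\[
m=(2+o(1))\frac{\log n}{\log\log n},\qquad m-1\le i<i'\le n,
\]
such that the minor of $\M(D_n)$ with rows $0,1,\dots,m-2,i,i'$ and columns $0,1,\dots,m$ is negative.
\end{Theorem}

Together with the results of \cite[Appendix]{KS} and \cite{WXZ} recalled in the introduction, this gives the following.

\begin{Corollary}
The meta-matrix is totally positive for every irreducible finite Coxeter group not of type $D$, and for only finitely many groups of type $D$.
\end{Corollary}

The proof of the theorem occupies the rest of this section.

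\head{A curve in $H$.}
Define
\[
\Phi(\sigma)(w)=\frac{2\sigma^n\kappa(\sigma)}{d(w)!}\,f_w(x(\sigma)),\qquad
\xi_i(\sigma)=\sigma^n\kappa(\sigma)\,x(\sigma)^{n-i}\quad(0\le i\le n).
\]
These functions are analytic for $\sigma\ge0$, and $\xi_i(\sigma)=2^{i-n}\sigma^i+O(\sigma^{i+1})$ near $0$. Proposition~\ref{prop:gram} becomes
\begin{equation}\label{eq:kernel}
\langle\Phi(\sigma),\Phi(\tau)\rangle=\frac{4|W|}{n!^2}\sum_{i,l}\M_{il}\,\xi_i(\sigma)\xi_l(\tau).
\end{equation}
Let $\Phi(\sigma)=\sum_a\Phi_a\sigma^a$, with $\Phi_a\in H$, be the Taylor expansion at $0$.

\begin{Lemma}\label{lem:curve}
\leavevmode
\begin{enumerate}
\item[(a)] If $j=j(w)\le n-2$, then
\[
\Phi(\sigma)(w)=\sigma^j\bigl(1+\varepsilon(w)\kappa(\sigma)\bigr)+\rho_w(\sigma),
\]
where $\rho_w$ vanishes to order at least $n$ at $0$. If $n$ is large, $j\le\log n$ and $1\le\sigma\le30$, then $|\rho_w(\sigma)|\le e^{-cn}$.
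\item[(b)] For $a\le n-2$, the function $\Phi_a$ is supported on the levels $j\le a$ with $j\equiv a\pmod2$. On these levels it equals $e_a+\kappa_{a-j}\,\varepsilon$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Substitute the partial fraction expansions
\[
\frac1{\sinh\sigma}=\sum_{k\in\mathbb Z}\frac{(-1)^k}{\sigma-\pi\ii k},\qquad
\coth\sigma=\sum_{k\in\mathbb Z}\frac1{\sigma-\pi\ii k}
\]
(summed symmetrically) into Proposition~\ref{prop:faces}. The terms with $k=0$ contribute
\[
\sigma^j\kappa(\sigma)\Bigl(\frac{2\sinh\sigma}\sigma-\frac rd\Bigr)=\sigma^j\bigl(1+\varepsilon(w)\kappa(\sigma)\bigr)
\]
to $\Phi(\sigma)(w)$. The other terms give
\[
\rho_w(\sigma)=\sigma^n\kappa(\sigma)\sum_{k\ne0}
\Bigl(\frac{2(-1)^k\sinh\sigma}{(\sigma-\pi\ii k)^{d+1}}-\frac{r/d}{(\sigma-\pi\ii k)^{d}}\Bigr).
\]
The sum is analytic at $0$. On $[1,30]$ it is $O\bigl((\sigma^2+\pi^2)^{-(d-2)/2}\bigr)$. Hence
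\[
\rho_w(\sigma)=O\biggl(\Bigl(\frac{\sigma^2}{\sigma^2+\pi^2}\Bigr)^{n/2}(\sigma^2+\pi^2)^{(j+2)/2}\biggr),
\]
which is exponentially small in $n$ when $j\le\log n$.

(b) Since $\deg f_w=d(w)$, the function $\Phi(\sigma)(w)$ vanishes to order $j(w)$ at $0$. The rest follows from (a), because $\kappa$ is even.
\end{proof}

By (b), $\Phi_a$ is positive on level $a$ and zero on all higher levels. So $\Phi_0,\dots,\Phi_{n-2}$ are linearly independent. For $b\le n-2$, let $\Psi_b\ne0$ be the component of $\Phi_b$ orthogonal to $\Phi_0,\dots,\Phi_{b-1}$, and put
\[
G_b(\sigma)=\langle\Phi(\sigma),\Psi_b\rangle .
\]
These functions encode the triangular factor in the Gauss decomposition of $\M(W)$. The next statement is an instance of the classical link between total positivity and Chebyshev systems \cite{karlin}; see \cite{karp} for a general result on flags of polynomials.

\begin{Proposition}\label{prop:criterion}
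Let $2\le m\le n-2$ and $0<\sigma_1<\sigma_2$. Suppose that
\begin{equation}\label{eq:bad}
G_{m-1}(\sigma_1)G_m(\sigma_2)-G_m(\sigma_1)G_{m-1}(\sigma_2)<0 .
\end{equation}
Then for some $m-1\le i<i'\le n$ the minor of $\M(W)$ with rows $0,\dots,m-2,i,i'$ and columns $0,\dots,m$ is negative.
\end{Proposition}

\begin{proof}
Consider the following functionals on functions of $\sigma$. For $a\le m-2$ let $L_a$ be the $a$th Taylor coefficient at $0$. Let $L_{m-1}$ and $L_m$ be evaluation at $\sigma_1$ and $\sigma_2$. Put
\[
\mathcal D=\det\bigl\|L_a\langle\Phi(\cdot),\Phi_b\rangle\bigr\|_{a,b=0,\dots,m}.
\]
Replacing each $\Phi_b$ by $\Psi_b$ is a unitriangular column operation. After it, the entry $(a,b)$ with $a\le m-2$ is $\langle\Phi_a,\Psi_b\rangle$. This is $0$ for $b>a$ and $\|\Psi_a\|^2$ for $b=a$. So $\mathcal D$ is a positive multiple of the left side of \eqref{eq:bad}, and $\mathcal D<0$.

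Now expand $\mathcal D$ using \eqref{eq:kernel} and the Cauchy--Binet formula. On the side of $\tau$, only $\xi_0,\dots,\xi_m$ have nonzero Taylor coefficients of order at most $m$, and these coefficients form a triangular matrix with positive diagonal. On the side of $\sigma$, a maximal minor of $\|L_a(\xi_i)\|$ vanishes unless its index set has the form $\{0,\dots,m-2,i,i'\}$ with $m-1\le i<i'$. In that case it is a positive multiple of
\[
\xi_i(\sigma_1)\xi_{i'}(\sigma_2)-\xi_{i'}(\sigma_1)\xi_i(\sigma_2).
\]
This is positive, because $\xi_i>0$ and $\xi_{i'}/\xi_i=(e^{2\sigma}-1)^{i'-i}$ is increasing on $(0,\infty)$. So $\mathcal D$ is a linear combination, with positive coefficients, of the minors in the statement. One of them must be negative.
\end{proof}

\head{Asymptotics of the Gauss factor.}
The strength of the perturbation at step $b$ is measured by
\[
\gamma_b=\frac{A^2}{\omega_b}\sum_{\substack{j\le b\\ j\equiv b\ (2)}}\omega_jv_j\,y^{2(j-b)} .
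\]
By Lemma~\ref{lem:levels},
\begin{equation}\label{eq:gamma}
\gamma_b\asymp\frac{b!}{y^{2b}n^2}\qquad(2\le b\le\log n).
\end{equation}
Indeed, the upper bound follows from $v_j\le\nu_j$ and $\sum_jj^2y^{2j}/j!<\infty$. The lower bound comes from the single term $j=2$ or $j=3$.

\begin{Proposition}\label{prop:asymptotics}
Let $b=b(n)\le\log n$ tend to infinity, and suppose that $\gamma_{b-1}$ stays bounded. Then, uniformly for $1\le\sigma\le30$,
\[
G_b(\sigma)=(1+o(1))\,\omega_b\,\sigma^b\bigl(1+\gamma_b\,q(\sigma)\bigr).
\]
\end{Proposition}

\begin{proof}
Put $\lambda=(\omega_b(1+\gamma_b))^{1/2}$. Let $H_b\subset H$ consist of the functions supported on the levels $j\le b$ with $j\equiv b\pmod2$. Define $P,Q\in H_b$ on these levels by
\[
P=A(-1)^{(b-j)/2}y^{j-b}\,\varepsilon,\qquad
Q=A(-1)^{(b-j)/2}y^{j-b}\,(\varepsilon-\mu_j).
\]
Then $Q$ is orthogonal to every $e_j$, and $P-Q$ is a linear combination of the $e_j$. Therefore
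\begin{equation}\label{eq:products}
\langle P,Q\rangle=\|Q\|^2=\omega_b\gamma_b,\qquad
\langle e_b,Q\rangle=0,\qquad
\langle P,e_b\rangle=A\mu_b\omega_b=o(\lambda^2).
\end{equation}
By \eqref{eq:gamma} we have $\lambda\ge\|Q\|\ge c\,y^{-b}/n$, and by Lemma~\ref{lem:levels} we have $\|P\|=O(y^{-b}/n)$. So $e_b$, $P$ and $Q$ all have norm $O(\lambda)$. In vector equations below, $o(\lambda)$ denotes a vector of norm $o(\lambda)$.

\smallskip
\emph{Step 1: the tail of $\Phi$.} Let $T(\sigma)$ be the orthogonal projection to $H_b$ of
\[
\sigma^{-b}\Bigl(\Phi(\sigma)-\sum_{a<b}\Phi_a\sigma^a\Bigr).
\]
Thus $T(0)=\Phi_b$. By Lemma~\ref{lem:curve}(a), for $w$ on a level $j\le b$ with $j\equiv b\pmod 2$,
\[
T(\sigma)(w)=e_b(w)+\varepsilon(w)\,t_{b-j}(\sigma)+\sigma^{-b}\rho_w(\sigma).
\]
Insert \eqref{eq:tail}. Its main term gives $q(\sigma)P$. Its error term gives a vector of squared norm
\[
O\Bigl(\sum_{j\le b}\omega_j\nu_j5^{j-b}\Bigr)=O(5^{-b}n^{-2})=o(\lambda^2),
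\]
because $y^2<5$ and $b\to\infty$. The term with $\rho_w$ vanishes at $\sigma=0$. For $1\le\sigma\le30$ its norm is $O(e^{-cn})$, since $\sum_{j\le b}\omega_j=O(1)$. This is $o(\lambda)$, as $y^b\le n$. Consequently,
\begin{equation}\label{eq:T}
\Phi_b=e_b+P+o(\lambda),\qquad
T(\sigma)=e_b+q(\sigma)P+o(\lambda)\quad(1\le\sigma\le30).
\end{equation}

\smallskip
\emph{Step 2: orthogonalization.} By Lemma~\ref{lem:curve}(b), vectors $\Phi_a$ with indices of opposite parity are orthogonal. So $\Psi_b=(1-\Pi)\Phi_b\in H_b$, where $\Pi$ is the orthogonal projection to the span of $\Phi_{b-2},\Phi_{b-4},\dots$. Let $\Pi_0$ be the orthogonal projection to the span of $e_{b-2},e_{b-4},\dots$. For $a\le b$ we have
\[
\|\Phi_a-e_a\|^2=\sum_{j\le a}\omega_j\nu_j\kappa_{a-j}^2=O(y^{-2a}n^{-2}).
\]
Hence
\[
\sum_{a\le b-2}\frac{\|\Phi_a-e_a\|^2}{\omega_a}
=O\Bigl(\frac1{n^2}\sum_{a\le b-2}\frac{a!}{y^{2a}}\Bigr)
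=O\Bigl(\frac{(b-2)!}{y^{2b}n^2}\Bigr)
=O\Bigl(\frac{\gamma_{b-1}}b\Bigr)=o(1).
\]
Let $U$ and $U_0$ be the operators with columns $\Phi_a/\sqrt{\omega_a}$ and $e_a/\sqrt{\omega_a}$, for $a=b-2,b-4,\dots$. Then $U_0$ is an isometry, and we have just shown that $\|U-U_0\|=o(1)$. Since $\Pi=U(U^*U)^{-1}U^*$ and $\Pi_0=U_0U_0^*$, it follows that $\|\Pi-\Pi_0\|=o(1)$.

Further, $(1-\Pi_0)e_b=e_b$ and $(1-\Pi_0)P=Q+A\mu_be_b$, where $\mu_b=o(1)$. With \eqref{eq:T} this gives
\begin{equation}\label{eq:Psi}
\Psi_b=e_b+Q+o(\lambda).
\end{equation}

\smallskip
\emph{Step 3: the scalar product.} The vector $\Psi_b$ lies in $H_b$ and is orthogonal to $\Phi_0,\dots,\Phi_{b-1}$. So, by \eqref{eq:products}, \eqref{eq:T} and \eqref{eq:Psi},
\[
\sigma^{-b}G_b(\sigma)=\langle T(\sigma),\Psi_b\rangle
=\omega_b\bigl(1+\gamma_bq(\sigma)\bigr)+o(\lambda^2).
\]
The main term is at least $q(30)\lambda^2$, and the proposition follows.
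\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $m$ be the least integer $b\ge2$ with $\gamma_b\ge39$. By \eqref{eq:gamma}, $\gamma_b\to0$ for each fixed $b$, while $\gamma_{\lfloor\log n\rfloor}\to\infty$. So for large $n$ the integer $m$ exists, $m\le\log n$, and $m\to\infty$. The inequalities $\gamma_{m-1}<39\le\gamma_m$ give
\[
\log m!-2m\log y=2\log n+O(\log m),
\]
whence $m=(2+o(1))\log n/\log\log n$.

Proposition~\ref{prop:asymptotics} applies to both $b=m-1$ and $b=m$. So $G_{m-1}$ and $G_m$ are positive on $[1,30]$, and there
\[
\frac{G_m(\sigma)}{G_{m-1}(\sigma)}
=(1+o(1))\,\frac{\omega_m}{\omega_{m-1}}\cdot
\sigma\,\frac{\sigma^2+y^2(1+\gamma_m)}{\sigma^2+y^2(1+\gamma_{m-1})}.
\]
Take
\[
\sigma_1=y\sqrt{1+\gamma_{m-1}},\qquad\sigma_2=2\sigma_1,\qquad
X=\frac{1+\gamma_m}{1+\gamma_{m-1}}.
\]
Then $1<\sigma_1<\sigma_2<2\sqrt{200}<30$. By \eqref{eq:gamma}, $\gamma_{m-1}=O(\gamma_m/m)$, so $\gamma_{m-1}\le\gamma_m/40$ for large $n$. Since $\gamma_m\ge39$, this implies $X\ge19$. Therefore
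\[
\frac{G_m(\sigma_2)/G_{m-1}(\sigma_2)}{G_m(\sigma_1)/G_{m-1}(\sigma_1)}
=(1+o(1))\,\frac45\cdot\frac{4+X}{1+X}\le\frac{23}{25}+o(1)<1 .
\]
This is \eqref{eq:bad}, and Proposition~\ref{prop:criterion} completes the proof.
\end{proof}

\section{From irreducible groups to products}

\head{Corner minors.}
Let $(W,S)$ again be an arbitrary finite Coxeter system. Denote by $\Delta_k(W)$ the minor of $\M(W)$ formed by the last $k$ rows and the first $k$ columns. Let $I_2(a)$ be the dihedral group of order $2a$.

\begin{Theorem}\label{thm:products}
\leavevmode
\begin{enumerate}
\item[(a)] Let $N=2^{109}$ and $W=I_2(a)\times S_{100}\times(S_2)^N$. Then $\Delta_4(W)<0$ for all sufficiently large $a$.
\item[(b)] There is an integer $k$ such that $\Delta_k(W)<0$ for infinitely many products $W$ of symmetric groups.
\end{enumerate}
\end{Theorem}

We first express $\Delta_k$ in terms of descents. Let $\des_L w$ and $\des_R w$ be the numbers of left and right descents of $w$. The two-sided Eulerian polynomial \cite{petersen}
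\[
E_W(s,t)=\sum_{w\in W}s^{\des_Lw}t^{\des_Rw}=\sum_pR_p(t)s^p
\]
is multiplicative under direct products. Each double coset $W_IwW_J$ has exactly one element with no left descent in $I$ and no right descent in $J$. Hence
\begin{equation}\label{eq:descents}
\M_{il}=\sum_{w\in W}\binom{|S|-\des_Lw}i\binom{|S|-\des_Rw}l .
\end{equation}

\begin{Remark}
The Pascal matrix has nonnegative minors. So \eqref{eq:descents} and the Cauchy--Binet formula show that, for all the groups in Theorems~\ref{thm:D} and~\ref{thm:products}, the coefficient matrix of $E_W$ also has a negative minor.
\end{Remark}

\begin{Lemma}\label{lem:corner}
The minor $\Delta_k(W)$ is a positive multiple of the value at $\theta=0$ of the Wronskian $\Wr\bigl(R_0(e^\theta),\dots,R_{k-1}(e^\theta)\bigr)$.
\end{Lemma}

\begin{proof}
In \eqref{eq:descents} with $i=|S|-p$, the first binomial coefficient is $0$ if $\des_Lw>p$ and $1$ if $\des_Lw=p$. The second one is a polynomial of degree $l$ in $\des_Rw$ with leading coefficient $(-1)^l/l!$. Triangular row and column operations therefore reduce the minor to the determinant with entries $\sum_{\des_Lw=p}(\des_Rw)^l$, for $0\le p,l<k$. This determinant is the Wronskian. The sign $\prod_{l<k}(-1)^l$ cancels the sign which comes from reversing the order of the rows.
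\end{proof}

We will use the formulas
\[
E_{S_2}=1+st,\qquad E_{I_2(a)}=1+(2a-2)st+s^2t^2,
\]
and two facts about $S_n$. First, $R_p(1)\le(p+1)^n$, since a permutation with $p$ descents is determined by its $p+1$ increasing runs.

Second, for $B\subset\{1,\dots,n\}$, list the elements of $B$ and then those of its complement, both in increasing order. The $n+1$ initial segments $B$ give the identity, and the other subsets give each permutation with one descent exactly once. The number of descents of the inverse permutation is
\[
X_n=\#\{i:\ i\notin B,\ i+1\in B\}.
\]
So, for $B$ chosen uniformly at random,
\begin{equation}\label{eq:R1}
R_1(t)=2^n\,\mathbb E\,t^{X_n}-(n+1).
\end{equation}
Here $0\le X_n\le n/2$ and $\mathbb EX_n=(n-1)/4$. The variance of $X_n$ is $O(n)$, because the events for non-adjacent $i$ are independent.

\head{A negative minor of order four.}

\begin{proof}[Proof of Theorem~\ref{thm:products}(a)]
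Write $E_{S_{100}}=1+\varphi(t)s+\chi(t)s^2+\cdots$, where $\varphi=\sum_u\varphi_ut^u$. For the group $S_{100}\times(S_2)^N$, the coefficients of $s$ and $s^2$ are
\[
F_1=Nt+\varphi,\qquad F_2=\binom N2t^2+Nt\varphi+\chi .
\]
For $W$ we have $R_0=1$ and, as $a\to\infty$,
\[
(R_1,R_2,R_3)=(2a-2)\,(t,\ tF_1,\ tF_2)+O(1).
\]
So it suffices to show that the Wronskian in $\theta$ of $1,t,tF_1,tF_2$, with $t=e^\theta$, is negative at $\theta=0$. By the Vandermonde formula, it equals $[F_1,F_2]$, where $[\,\cdot\,,\cdot\,]$ is the bilinear form
\[
[t^u,t^v]=u(u+1)v(v+1)(v-u).
\]
Put $g(u)=u(u+1)(u-10)$. Expanding, we get
\begin{align*}
[F_1,F_2]={}&6N^2(N-1)-N^2\sum_u\varphi_u\,g(u)+N[\varphi,t\varphi]\\
&+3N\sum_u\varphi_u\,u(u+1)(u-2)+[F_1,\chi].
\end{align*}

Let $\bar u=\mathbb EX_{100}=99/4$. For $u\ge0$ we have
\[
g(u)-g(\bar u)-g'(\bar u)(u-\bar u)=(u-\bar u)^2(u+2\bar u-9)\ge0 .
\]
Since $g(0)=0$, formula \eqref{eq:R1} gives
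\[
\sum_u\varphi_u\,g(u)=2^{100}\,\mathbb E\,g(X_{100})\ge2^{100}g(\bar u)>9400\cdot2^{100}.
\]
Next, symmetrizing in $u$ and $v$,
\[
[\varphi,t\varphi]=\sum_{u,v}\varphi_u\varphi_v(u+1)(v+1)\bigl(uv+u+v-(u-v)^2\bigr)
\le\Bigl(\sum_u\varphi_u(u+1)^2\Bigr)^2 .
\]
As $X_{100}\le50$, we have $\sum_u\varphi_u(u+1)^2\le51(\bar u+1)\,2^{100}<1314\cdot2^{100}$.

The last two terms in the expansion are at most $3N\cdot51^3\cdot2^{100}$ and $2N\cdot3^{100}\cdot100^5$. Their sum is less than $10^{-6}N^3$. Since $2^{100}/N=1/512$, we conclude that
\[
\frac{[F_1,F_2]}{N^3}<6-\frac{9400}{512}+\Bigl(\frac{1314}{512}\Bigr)^2+10^{-6}<-5 .\qedhere
\]
\end{proof}

\head{Products of symmetric groups.}

\begin{Lemma}\label{lem:notCM}
Define $Y\colon\R\to\R$ by $Y(\vartheta+e^\vartheta)=e^{-\vartheta}$. Then $(-1)^hY^{(h)}(u_0)<0$ for some $h\ge1$ and some $u_0\in\R$.
\end{Lemma}

\begin{proof}
Suppose not. Then $Y$ is completely monotone on $\R$. By Bernstein's theorem \cite[Chapter~IV]{widder}, a completely monotone function on a right half-line is the Laplace transform of a unique positive measure on $[0,\infty)$. Hence $Y(u)=\int e^{-ut}\,d\eta(t)$ for all real $u$, with one such measure $\eta$.

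With $u=\vartheta+e^\vartheta$ we have
\[
Y(u)-e^{-u}=e^{-\vartheta}\bigl(1-\exp(-e^\vartheta)\bigr),
\]
which tends to $1$ as $u\to-\infty$ and to $0$ as $u\to+\infty$. In particular, $e^uY(u)\to1$ as $u\to-\infty$. So $\eta$ is supported on $[0,1]$ and has mass $1$ at the point $1$. Then $Y(u)-e^{-u}$ is the Laplace transform of a positive measure, and is therefore convex. A bounded convex function on $\R$ is constant, which contradicts the two limits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:products}(b)]
Take $h$ and $u_0=\vartheta_0+e^{\vartheta_0}$ from Lemma~\ref{lem:notCM}, and put $K=e^{\vartheta_0}$. For large $n$ let
\[
n'=n-\lfloor\sqrt n\rfloor,\qquad Z=n2^{n'},\qquad
N=\Bigl\lfloor\frac{nZ}{4K}\Bigr\rfloor,\qquad
W=S_n\times(S_{n'})^n\times(S_2)^N .
\]
Substitute $s=z/Z$ and $t=e^{4\theta/n}$. All limits below are taken coefficientwise in formal power series in $z$ and $\theta$, as $n\to\infty$.

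Put $\Lambda=2^n/Z$, so that $\Lambda\to\infty$. Both $X_n/n$ and $X_{n'}/n$ are bounded and tend to $1/4$ in probability. Also $Z=2^{n-o(n)}$, and $p+1<2^p$ for $p\ge2$. So \eqref{eq:R1} and the bound on $R_p(1)$ give
\[
E_{S_n}=1+\Lambda z\bigl(e^\theta+o(1)\bigr),\qquad
E_{S_{n'}}=1+\frac zn\bigl(e^\theta+o(1)\bigr).
\]
In particular, $(E_{S_{n'}})^n\to\exp(ze^\theta)$. Since $N/Z^2\to0$, we also have
\[
e^{-Nz/Z}(1+st)^N\to\exp(z\theta/K).
\]
Thus, with $\psi=e^\theta+\theta/K$,
\[
e^{-Nz/Z}E_W=1+\Lambda\sum_{p\ge1}z^p\Bigl(\frac{e^\theta\psi^{p-1}}{(p-1)!}+o(1)\Bigr).
\]
Multiplication by $e^{-Nz/Z}$ acts unitriangularly on the coefficients of the powers of $z$, and the rescalings of $s$ and $\theta$ are positive. So, by Lemma~\ref{lem:corner}, it suffices to show that
\[
\Wr(1,e^\theta,e^\theta\psi,\dots,e^\theta\psi^{h-1})
=e^{(h+1)\theta}\,\Wr(e^{-\theta},1,\psi,\dots,\psi^{h-1})
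\]
is negative at $\theta=0$.

Since $\psi'>0$, this Wronskian has the sign of $(-1)^h(d/d\psi)^he^{-\theta}$. For $\vartheta=\theta+\vartheta_0$ we have $K\psi+\vartheta_0=\vartheta+e^\vartheta$, and so $e^{-\theta}=K\,Y(K\psi+\vartheta_0)$. Hence the sign at $\theta=0$ is that of $(-1)^hY^{(h)}(u_0)$, which is negative. Therefore $\Delta_{h+1}(W)<0$ for all large $n$.
\end{proof}

\end{document}
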